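\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}[3]{\{#1,#2,#3\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[proposition]{Remarks}
\newtheorem{definition}[proposition]{Definition}

\begin{document}
\title[Almost contractive projections]{Almost contractive projections, $JC^*$-triples and operator spaces}
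\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the description of ranges of contractive projections by
$JC^*$-triples is stable, uniformly in the dimension. For each $\eps>0$ there
is $\delta>0$ such that every finite dimensional $(1+\delta)$-complemented
subspace of a $C^*$-algebra is $(1+\eps)$-isomorphic to a $JC^*$-triple, and
every $(1+\delta)$-complemented subspace of the trace class, or of the compact
operators on $\ell_2$, is $(1+\eps)$-isomorphic to a contractively complemented
one. We show that Cartan's classification is itself stable: a finite dimensional
space which nearly satisfies the axioms of a $JB^*$-triple is close to a sum of
Cartan factors. We obtain corresponding results for operator spaces, with
ternary rings of operators as the models.
\end{abstract}
\maketitle

\section{Introduction}

The range of a contractive projection on a $C^*$-algebra need not carry an
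associative product, but it always carries a Jordan triple product. Arazy and
Friedman \cite{AF} determined the contractively complemented subspaces of the
compact operators $\K(H)$ and of the trace class $S_1(H)$. Up to linear isometry
these are $c_0$-sums, respectively $\ell_1$-sums, of spaces of rectangular,
symmetric and antisymmetric matrices and of spaces associated with spin factors.
Friedman and Russo \cite{FRproj} then proved that the range of any contractive
projection on a $C^*$-algebra is a \emph{$JC^*$-triple}, that is, a linear
isometric copy of a closed space of operators invariant under
$\tp abc=(ab^*c+cb^*a)/2$. Kaup \cite{Kproj} and Stach\'o \cite{St} extended the
principle to \emph{$JB^*$-triples}, the Banach spaces whose open unit balls are
bounded symmetric domains \cite{Kaup}. Finite dimensional ranges are therefore
governed by \'E.~Cartan's classification of those domains.

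If the projection is completely contractive, its range is a ternary ring of
operators (TRO) \cite{Yo}. Smith's classification of finite dimensional injective
operator spaces \cite{Sm} and the theorem of Ng and Ozawa on preduals \cite{NO}
belong to this setting. The operator spaces arising from merely contractive
projections were examined by Neal and Russo \cite{NR}, and the operator space
structures of $JC^*$-triples by Bunce, Feely and Timoney \cite{BFT}. Bunce and
Timoney \cite{BT} classified these structures for the large class of universally
reversible triples, and observed that every member of that class, and every
simple $JC^*$-triple, is isometric to the range of a contractive projection on a
$C^*$-algebra. For recent work on noncommutative $L^p$-spaces see
\cite{Ar1,Ar2,Bo}.

The projections in all of this work have norm exactly one. We ask whether the
classification survives when the norm is only close to one. In a fixed finite
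dimension this is a matter of compactness. The problem is to find a tolerance
that serves in all dimensions at once, and in infinite dimensions.

Two earlier results are close to ours. Zippin \cite{Zi} solved the commutative
finite dimensional problem, showing that finite dimensional $P_\lambda$-spaces
with $\lambda$ near one are uniformly close to $\ell_\infty^n$. Kitaev \cite{Ki}
proved that finite dimensional approximate $C^*$-algebras are uniformly close to
$C^*$-algebras, with a linear estimate, and applied this to almost idempotent
completely positive maps. Perturbation theorems such as those of \cite{Jo,RR}
have a different character, since they compare two algebras which are both given
in advance.

We shall prove that \emph{for each $\eps>0$ there is $\delta>0$ such that every
finite dimensional $(1+\delta)$-complemented subspace of a $C^*$-algebra is
$(1+\eps)$-isomorphic to a $JC^*$-triple, and every $(1+\delta)$-complemented
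subspace of $\K(\ell_2)$ or $S_1(H)$, of whatever dimension, is
$(1+\eps)$-isomorphic to a space on the list of Arazy and Friedman}
(Theorem~\ref{thm:proj}). No positivity or matricial condition is imposed on the
projection. This comes from a general stability theorem
(Theorem~\ref{thm:main}), which also shows that a finite dimensional space nearly
satisfying Kaup's axioms is close to a sum of Cartan factors, the exceptional
factors included (Theorem~\ref{thm:cartan}). In \S\ref{sec:os} we prove that
almost completely contractive projections, of finite rank or normal on $\B(H)$,
have ranges almost completely isometric to TROs (Theorem~\ref{thm:cb}). The
finite rank part of that theorem is the nearest to Kitaev's work.

In \S\ref{sec:reps} we attach a Cartan factor to each approximately minimal
tripotent and assemble a single approximate homomorphism into the sum of these
factors. The idea of building Hilbert spaces from an approximately minimal
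projection occurs in \cite{Ki}, where an isomorphism is constructed in steps and
its error is reduced after each step. Here the map is defined all at once, and in
\S\ref{sec:stability} it is shown to be bijective by two minimality arguments.
Errors have no opportunity to accumulate, and no associative envelope or
reversibility is needed. We use ultraproducts, and obtain no explicit dependence
of $\delta$ on $\eps$.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Chu,FRpre,FRgn} for the standard facts recalled here. A
subspace is \emph{$\lambda$-complemented} if it is the range of a projection of
norm at most $\lambda$. Two spaces are \emph{$\lambda$-isomorphic} if some
isomorphism $T$ between them has $\|T\|\|T^{-1}\|\le\lambda$. Scalars are complex,
and subtriples and ideals are norm closed.

We write $D(a,b)x=\tp abx$, $Q(a,b)x=\tp axb$ and $Q(a)=Q(a,a)$. A
$JB^*$-triple is a Banach space $E$ with a continuous product, symmetric and
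bilinear in the outer variables and conjugate linear in the middle one, such that
\begin{equation}\label{eq:jordan}
[D(a,b),D(x,y)]=D(\tp abx,y)-D(x,\tp yab),
\end{equation}
each $D(x,x)$ is hermitian with nonnegative spectrum, and
$\|\tp xxx\|=\|x\|^3$. Then $\|\tp abc\|\le\|a\|\|b\|\|c\|$. Triple homomorphisms
are contractive, have closed range, and are isometric when injective. By
\cite{FRproj,Kproj,St}, the range of a contractive projection $P$ on $E$ is a
$JB^*$-triple in the inherited norm and the product $P\tp abc$, and is a
$JC^*$-triple if $E$ is one.

The Peirce projections $P_j(u)$ of a tripotent $u$ are contractive polynomials in
$D(u,u)$, with ranges $E_j(u)$ ($j=0,1,2$), and $P_2(u)=Q(u)^2$. The space
$E_2(u)$ is a $JB^*$-algebra with identity $u$. A nonzero tripotent is
\emph{minimal} if $E_2(u)=\IC u$. Each $\varphi\in E^*$ of norm one has a support
tripotent $s\in E^{**}$, with $\varphi=\varphi P_2(s)$ and $\varphi(s)=1$, such
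that
\begin{equation}\label{eq:support}
\|x\|=\varphi(x)=1\quad\Longrightarrow\quad x\in s+E^{**}_0(s).
\end{equation}

The continuous triple functional calculus is denoted by $g(x)$. Since
$|t^3-t|\ge\frac34\min(t,|1-t|)$ for $t\ge0$, it gives the following.
\begin{equation}\label{eq:trip}
\begin{minipage}{0.8\textwidth}
If $\|\tp xxx-x\|=\theta\le1/4$, the subtriple generated by $x$ contains a
tripotent within $2\theta$ of $x$.
\end{minipage}
\end{equation}
For $\|y\|=1$ and $0<s<1$, let $u_s(y)\in E^{**}$ be the spectral tripotent of
$y$ for the interval $(s,1]$, and put
\[
I_s(y)=E\cap E^{**}_2(u_s(y)).
\]
This is an inner ideal, meaning that $Q(a)E\subseteq I_s(y)$ for $a\in I_s(y)$.
It contains $g(y)$ whenever $g$ vanishes on $[0,s]$. It is annihilated by every
triple homomorphism $\rho$ with $\|\rho(y)\|\le s$. Moreover
\begin{equation}\label{eq:below}
\|Q(y)z\|\ge s^2\|z\|\qquad(z\in I_s(y)),
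\end{equation}
because the component of $y$ in the $JB^*$-algebra $E^{**}_2(u_s(y))$ has an
inverse of norm at most $1/s$, and the remainder of $y$ is orthogonal to that
algebra.

The \emph{Cartan factors} are the spaces $\B(K,H)$, the spaces of symmetric and
of antisymmetric operators, the spin factors, and two finite dimensional
exceptional factors. A spin factor is a Hilbert space of dimension at least three
with a conjugation, equivalently renormed, with product
\[
\tp xyz=\ip xy z+\ip zy x-\ip x{\bar z}\bar y .
\]
We call a Cartan factor \emph{classical} if it is neither exceptional nor an
infinite dimensional spin factor.

Let $E$ be an $\ell_\infty$-sum of Cartan factors. An element has \emph{rank} at
most $k$ if it is a linear combination of at most $k$ orthogonal minimal
tripotents. The closure $K_E$ of the elements of finite rank is the $c_0$-sum of
the corresponding ideals of the factors. It is an $M$-ideal of $E$ \cite{BaT},
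and $K_E^{**}=E$. Also $\|x\|=\sup_v\|Q(v)x\|$, with $v$ ranging over the minimal
tripotents of $E$.

Now let $e$ be a minimal tripotent of an arbitrary $JB^*$-triple $E$. The ideal
$K(e)$ generated by $e$ is simple, and can be identified with $K_C$ for a Cartan
factor $C$ \cite{BC}. The identification extends to a triple homomorphism
$\pi_e\colon E\to C$. By \cite{BCSZ} there is an absolute constant $c>0$ such that
$\|Q(a,b)\|\ge c\|a\|\|b\|$ in every prime $JB^*$-triple, and in particular in
$K_C$. Thus, for minimal tripotents $e,f\in E$,
\begin{equation}\label{eq:link}
\|Q(e,f)\|\ge c\ \text{ if }K(e)=K(f),\qquad Q(e,f)=0\ \text{ otherwise.}
\end{equation}

Fix a free ultrafilter $\U$ on $\mathbb N$. Limits are taken along $\U$, and
`almost all $n$' refers to $\U$. We write $x=(x_n)$ when $(x_n)$ represents an
element $x$ of an ultraproduct. Ultraproducts of $JB^*$-triples are
$JB^*$-triples \cite{Di}, and likewise for $JC^*$-triples.

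\begin{definition}
Let $(X_n)$ be a sequence of dual Banach spaces with chosen preduals $X_{n*}$.
Suppose each has a product which is symmetric and bilinear in the outer variables,
and conjugate linear and weak*-continuous in the middle one. The sequence is
\emph{admissible} if the products are uniformly bounded and make $\X=(X_n)_\U$ a
$JB^*$-triple.
\end{definition}

We keep this notation, and put $\X_*=(X_{n*})_\U\subseteq\X^*$. Each element of
$\X$ is normed by some element of $\X_*$. A linear, conjugate linear or
multilinear map between ultraproducts is called \emph{internal} if it is induced
by a uniformly bounded sequence of such maps. Sums and composites of internal
maps are internal. So are $D(a,b)$, $Q(a,b)$ and the Peirce projections on $\X$.

\begin{lemma}\label{lem:internal}
Let $(X_n)$ be admissible.
\begin{enumerate}[(a)]
\item The range of an internal idempotent on $\X$ is $(Z_n)_\U$ for certain
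closed subspaces $Z_n\subseteq X_n$.
\item Suppose that range has an equivalent Hilbert norm with an internal inner
product. Then the $Z_n$ have, for almost all $n$, uniformly equivalent Hilbert
norms which induce it.
\item If $w\in\X$ is a tripotent with $\dim\X_2(w)<\infty$, then
$\omega P_2(w)\in\X_*$ for every functional $\omega$ on $\X_2(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $(T_n)$ induces the idempotent then $\|T_n^2-T_n\|\to0$. The holomorphic
functional calculus provides idempotents $T_n'$ with $\|T_n-T_n'\|\to0$. Put
$Z_n=T_n'X_n$.

(b) Replace the forms inducing the inner product by their hermitian parts. They
are uniformly bounded below on the unit spheres for almost all $n$, since
otherwise the limit form would not be bounded below.

(c) As $\X_*$ separates points, $\omega$ is the restriction of some
$\varphi=(\varphi_n)\in\X_*$. Then $\omega P_2(w)$ is represented by the
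weak*-continuous functionals $\varphi_nQ(w_n)^2$.
\end{proof}

\begin{lemma}\label{lem:Mn}
Let $(X_n)$ be admissible. There are sets $M_n\subseteq X_n$ such that the minimal
tripotents of $\X$ are exactly the elements $(e_n)$ with $e_n\in M_n$ for almost
all $n$.
\end{lemma}

\begin{proof}
Put $\theta(x)=\|\tp xxx-x\|$. Let $M_n$ consist of those $e\in X_n$ for which
$1/2\le\|e\|\le2$, $\theta(e)\le1/4$, and
\begin{align*}
\theta(e)&\le\theta(x)+\|x-e\|/4+1/n&&(x\in X_n),\\
\dist(Q(e)z,\IC e)&\le1/2&&(z\in X_n,\ \|z\|\le1).
\end{align*}
Let $e=(e_n)$ with $e_n\in M_n$. The first displayed inequality and
\eqref{eq:trip} give $\theta(e)\le\theta(e)/2$, so $e$ is a nonzero tripotent.
The second, with Riesz's lemma, gives $\X_2(e)=\IC e$.

Conversely, let $(x_n)$ be a minimal tripotent. Choose $e_n$ which minimises
$\theta(\cdot)+\|\cdot-x_n\|/4$ to within $1/n$. Then $\|e_n-x_n\|\to0$, and the
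first displayed inequality follows from the triangle inequality. The other
conditions hold for almost all $n$.
\end{proof}

\section{Cartan factor representations}\label{sec:reps}

Throughout this section $(X_n)$ is admissible. Our aim is to represent the $X_n$
approximately in sums of genuine Cartan factors (Proposition~\ref{prop:global}).
We begin with one factor at a time.

\begin{proposition}\label{prop:local}
Let $e$ be a minimal tripotent of $\X$. There are Cartan factors $C_n$ and
uniformly bounded weak*-continuous linear maps $\rho_n\colon X_n\to C_n$ such that
\begin{enumerate}[(a)]
\item the induced map $\rho\colon\X\to(C_n)_\U$ is a triple homomorphism;
\item $(v_n)\in\rho(K(e))$ whenever each $v_n$ is a minimal tripotent of $C_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\pi=\pi_e\colon\X\to C$ and identify $K(e)$ with $K_C$. We shall find
$C_n$, $\rho_n$ and an injective triple homomorphism $j\colon(C_n)_\U\to C$ with
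$j\rho=\pi$, such that $j$ takes sequences of minimal tripotents to minimal
tripotents. Both assertions then follow. Note that $P_2(w)x=P_2(w)\pi(x)$ for a
tripotent $w\in K(e)$ and $x\in\X$.

\emph{Finite dimensional factors.} The dual of $C$ is spanned by functionals
$\omega P_2(w)$ with $w$ minimal. By Lemma~\ref{lem:internal}(c), the coordinates
of $\pi$ in a basis of $C$ belong to $\X_*$. Take $C_n=C$ and represent these
coordinates by elements of $X_{n*}$.

\emph{Spin factors.} Let $C$ be an infinite dimensional spin factor, and choose
$u=\bar u\in C$ with $\ip uu=1$. Then $C=K(e)=\X_2(u)$. The functional
$\psi=\ip{\pi(\cdot)}u$ lies in $\X_*$ by Lemma~\ref{lem:internal}(c), because
$u$ is the sum of two minimal tripotents $f$ and $P_2(f)x=2\ip{\pi(x)}f f$ for
each of them. For $a\in C$ and $x\in\X$ we have
\[
\ip a{\pi(x)}=\psi\tp axu,\qquad \bar a=2\overline{\psi(a)}u-Q(u)a .
\]
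By Lemma~\ref{lem:internal}, $C$ is an ultraproduct of Hilbert spaces
$H_n\subseteq X_n$, and its conjugation is induced by conjugate linear maps $J_n$
on $H_n$. We may symmetrise the bilinear forms $\ip a{J_nb}$ without changing
their limit. Then $J_n^2$ is positive and $\|J_n^2-I\|\to0$, so
$J_n(J_n^2)^{-1/2}$ is a conjugation inducing the same map. Let $C_n$ be the
resulting spin factor. Then $C=(C_n)_\U$, and we define $\rho_n$ by
$\ip a{\rho_n(x)}=\psi_n\tp ax{u_n}$ for $a\in H_n$.

\emph{Matrix factors.} The remaining infinite dimensional factors can be treated
together. Choose orthonormal bases in Hilbert spaces $H$ and $K$, and regard
$\xi\eta^t$ ($\xi\in H$, $\eta\in K$) as a rank one matrix in $\B(\bar K,H)$.
Either $C=\B(\bar K,H)$, in which case put $\sigma=0$, or $H=K$ and
$C=\{x:x^t=\sigma x\}$ with $\sigma=\pm1$. Put
\[
\xi\cdot\eta=\xi\eta^t+\sigma\eta\xi^t\in K_C,
\]
omitting the last term when $\sigma=0$. For $x\in\X$ define
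\begin{equation}\label{eq:coeff}
F(\xi,x,\eta)=\tr\bigl((\xi\cdot\eta)\pi(x)^*\bigr)
=(1+\sigma^2)\,\overline{\xi^*\pi(x)\bar\eta}.
\end{equation}
We shall realise $H$ and $K$ as ultraproducts of Hilbert spaces in such a way that
$F$ is induced by forms which are weak*-continuous in $x$.

Choose unit vectors $h\in H$ and $k\in K$, orthogonal if $\sigma\ne0$, and let $w$
be the tripotent $h\cdot k$. If $\sigma=0$ put $H_0=\IC h$ and $K_0=\IC k$.
Otherwise put $H_0=K_0=\IC h+\IC k$. Denote their orthogonal complements by $H_1$
and $K_1$. Then $\X_2(w)$ is finite dimensional and
\[
\X_1(w)=(H_1\cdot k)\oplus(h\cdot K_1).
\]
The functional $\psi(x)=\tr(\pi(x)w^*)$ lies in $\X_*$ by
Lemma~\ref{lem:internal}(c). For $a,b\in C$ of finite rank, the trace property
gives $\psi\tp axb=\tr(\tp awb\pi(x)^*)$. Now $2\tp aww=a$ for $a\in\X_1(w)$, and
$2\tp{\xi\cdot k}w{h\cdot\eta}=\xi\cdot\eta$ for $\xi\in H_1$, $\eta\in K_1$. Hence
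\begin{align}
\tr(a\pi(x)^*)&=2\psi\tp axw&&(a\in\X_1(w)),\label{eq:edge}\\
F(\xi,x,\eta)&=2\psi\tp{\xi\cdot k}x{h\cdot\eta}&&(\xi\in H_1,\ \eta\in K_1).
\label{eq:inner}
\end{align}

Both summands of $\X_1(w)$ are ranges of internal idempotents. This is clear if
$K_1=\{0\}$, so choose a unit vector $l\in K_1$. If $\sigma=0$, the operator
$P_0(h\cdot l)$ fixes $H_1\cdot k$ and annihilates $h\cdot K_1$. If $\sigma\ne0$,
the operator $L=2D(h\cdot l,k\cdot l)$ acts on $K_C$ by $x\mapsto rx+xr^t$, where
$r=hk^*$. It therefore annihilates $h\cdot H_1$ and sends $\xi\cdot k$ to
$\xi\cdot h$ for $\xi\in H_1$. Similarly $L'=2D(k\cdot l,h\cdot l)$ sends
$\xi\cdot h$ back to $\xi\cdot k$. So $L'LP_1(w)$ is an idempotent with range
$H_1\cdot k$, and its difference from $P_1(w)$ has range $h\cdot K_1$.

Identify $H_1$ with $H_1\cdot k$ and, when $\sigma=0$, identify $K_1$ with
$h\cdot K_1$. Their inner products are internal by \eqref{eq:edge}. By
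Lemma~\ref{lem:internal}, and on adding the finite dimensional spaces $H_0$ and
$K_0$, we have $H=(H_n)_\U$ and $K=(K_n)_\U$ for Hilbert spaces $H_n$ and $K_n$.
We take $K_n=H_n$ when $\sigma\ne0$. The map
$(\xi,\eta)\mapsto\xi\cdot\eta\in\X_1(w)$ is internal on $H_1\times K_0$ and on
$H_0\times K_1$. This is immediate for $\sigma=0$, and follows from the use of $L$
for $\sigma\ne0$.

It follows that $F$ is induced by uniformly bounded forms $F_n$, weak*-continuous
in $x$. On $H_0\times K_0$ this is Lemma~\ref{lem:internal}(c). On the two mixed
blocks it follows from \eqref{eq:edge}, and on $H_1\times K_1$ from
\eqref{eq:inner}. Define $\rho_n(x)\in\B(\bar K_n,H_n)$ from $F_n$ by the last
expression in \eqref{eq:coeff}. If $\sigma\neq0$, replace $\rho_n(x)$ by
$(\rho_n(x)+\sigma\rho_n(x)^t)/2$. Let $C_n$ be the factor of the same form as $C$
on $H_n$ and $K_n$. The natural action of $(C_n)_\U$ on the ultraproduct Hilbert
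spaces is the required embedding $j$. Indeed, in each factor the minimal
tripotents are the $\xi\eta^t$, the $\xi\xi^t$ or the $\xi\eta^t-\eta\xi^t$,
according to the form, with $\xi,\eta$ unit vectors which are orthogonal in the
last case.
\end{proof}

\begin{proposition}\label{prop:global}
There are $\ell_\infty$-sums $E_n$ of Cartan factors and uniformly bounded
weak*-continuous linear maps $R_n\colon X_n\to E_n$ such that
\begin{enumerate}[(a)]
\item the induced map $R\colon\X\to\E=(E_n)_\U$ is a triple homomorphism;
\item $R(f)\ne0$ for every minimal tripotent $f$ of $\X$;
\item $(v_n)\in R(\X)$ whenever each $v_n$ is a minimal tripotent of $E_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M_n$ be as in Lemma~\ref{lem:Mn}. If almost all $M_n$ are empty, take
$E_n=\{0\}$. Otherwise, call $e,f\in M_n$ \emph{linked} if $\|Q(e,f)\|>c/2$. By
\eqref{eq:link}, two sequences in $M_n$ are linked for almost all $n$ if and only
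if the tripotents which they represent generate the same ideal of $\X$.

Let $e\in M_n$, and let $\tau\colon X_n\to C$ be a weak*-continuous linear map
into a Cartan factor with $\|\tau\|\le2$. Define $\Delta(e,\tau)$ to be the larger
of
\begin{gather}
\sup\{\|\tau\tp xyz-\tp{\tau x}{\tau y}{\tau z}\|:\|x\|,\|y\|,\|z\|\le1\},
\label{eq:defect}\\
\sup_v\,\inf\{\|\tau f-v\|:f\in M_n\text{ is linked to }e\},\notag
\end{gather}
where $v$ ranges over the minimal tripotents of $C$. We claim that
\begin{equation}\label{eq:uniform}
\sup_{e\in M_n}\inf_\tau\Delta(e,\tau)\to0.
\end{equation}
Take any sequence $e_n\in M_n$ and apply Proposition~\ref{prop:local} to
$e=(e_n)$. Then $\lim\|\rho_n\|\le1$, and the quantity \eqref{eq:defect} tends to
zero for $\rho_n$. Given minimal tripotents $v_n\in C_n$, we have
$(v_n)=\rho(f)$ with $f\in K(e)$. As $K(e)$ is simple, $\rho$ is injective on it.
So $f$ is a minimal tripotent of $K(e)$, and hence of $\X$. It is represented by
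elements of $M_n$ linked to $e_n$. Thus $\Delta(e_n,\rho_n)\to0$, and since
$(e_n)$ was arbitrary, \eqref{eq:uniform} follows.

Choose $\tau_e\colon X_n\to C_e$, for $e\in M_n$, so that
$\sup_{e\in M_n}\Delta(e,\tau_e)\to0$. For every sequence $e_n\in M_n$, the maps
$\tau_{e_n}$ then satisfy (a) and (b) of Proposition~\ref{prop:local}. Let
$\Lambda_n$ be a maximal subset of $M_n$ in which no two distinct elements are
linked, and put
\[
E_n=\bigoplus_{e\in\Lambda_n}C_e,\qquad R_nx=(\tau_ex)_{e\in\Lambda_n}.
\]
Assertion (a) is clear.

For (b), write $f=(f_n)$ with $f_n\in M_n$. By maximality there is
$e_n\in\Lambda_n$ equal or linked to $f_n$, so $K(f)=K(e)$ for $e=(e_n)$. The
homomorphism induced by $(\tau_{e_n})$ is injective on this ideal, whence
$R(f)\ne0$.

For (c), we have $v_n\in C_{e_n}$ for some $e_n\in\Lambda_n$. Choose
$f=(f_n)\in K(e)$ with $\|\tau_{e_n}f_n-v_n\|\to0$. It remains to show that
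$\|\tau_{e_n'}f_n\|\to0$ for every choice of
$e_n'\in\Lambda_n\setminus\{e_n\}$. Let $\tau'$ be the homomorphism induced by
$(\tau_{e_n'})$. Every sequence $v'$ of minimal tripotents of the $C_{e_n'}$ has
the form $\tau'(f')$ with $f'\in K(e')$. Since $K(e)\cap K(e')=\{0\}$,
\[
Q(v')\tau'(f)=\tau'(Q(f')f)=0 .
\]
As $\|x\|=\sup_v\|Q(v)x\|$ in each Cartan factor, $\tau'(f)=0$.
\end{proof}

\section{Stability of the classification}\label{sec:stability}

We show that the maps $R_n$ are almost isometric bijections under a finiteness
condition (Theorem~\ref{thm:main}). We then verify that condition for the spaces
described in the Introduction.

\begin{definition}
Let $(X_n)$ be admissible. For $y\in X_n$, let $N(y)$ be the supremum of the
dimensions of the finite dimensional subspaces $Z\subseteq X_n$ such that
\[
\|Q(y)z\|\ge\|z\|/2\qquad(z\in Z).
\]
The sequence is \emph{discrete} if for each $\varphi\in\X_*$ of norm one there is
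$y=(y_n)\in\X$ with $\|y\|=\varphi(y)=1$ and $N(y_n)<\infty$ for almost all $n$.
\end{definition}

An admissible sequence of finite dimensional spaces is evidently discrete. The
integer $N(y)$ serves as a substitute for the rank of $y$.

\begin{lemma}\label{lem:count}
Let $y=(y_n)\in\X$ have norm one, with $N(y_n)<\infty$ for almost all $n$. Put
$J=I_{9/10}(y)$ and let $a=(a_n)\in J$. Then $N(a_n)\le N(y_n)$ for almost all
$n$. The inequality is strict for almost all $n$ unless $Q(a)\X$ is dense in $J$.
\end{lemma}

\begin{proof}
Let $Z_n$ be any finite dimensional subspaces on which $Q(a_n)$ is bounded below
by $1/2$, and put $W_n=Q(a_n)Z_n$. Then $\dim W_n=\dim Z_n$. Bounded sequences in
the $W_n$ have bounded preimages in the $Z_n$, so
\[
(W_n)_\U\subseteq Q(a)\X\subseteq J.
\]
By \eqref{eq:below}, $Q(y)$ is bounded below by $81/100$ on $J$. Hence $Q(y_n)$ is
bounded below by $1/2$ on $W_n$, and $\dim Z_n\le N(y_n)$, for almost all $n$. The
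first assertion follows.

Suppose that $b=(b_n)\in J$ lies outside the closure of $Q(a)\X$. Then
$\lim\dist(b_n,W_n)>0$, so that $(W_n+\IC b_n)_\U=(W_n)_\U+\IC b\subseteq J$. The
same argument now gives $\dim Z_n+1\le N(y_n)$ for almost all $n$.
\end{proof}

In the next two lemmas $(X_n)$ is admissible and discrete, and $R_n$ are any maps
with the properties in Proposition~\ref{prop:global}.

\begin{lemma}\label{lem:inj}
The homomorphism $R$ is isometric.
\end{lemma}

\begin{proof}
Suppose that $x\in\ker R$ has norm one. Choose $\varphi\in\X_*$ with
$\|\varphi\|=\varphi(x)=1$, and let $y$ be supplied by discreteness. Put
$g(t)=\max(10t-9,0)$ and $a=Q(g(y))x$. Then $a\in I_{9/10}(y)\cap\ker R$. If $s$ is
the support tripotent of $\varphi$, then \eqref{eq:support} shows that $x$ and $y$,
and therefore $g(y)$ and $a$, lie in $s+\X^{**}_0(s)$. So $\|a\|=1$. By
Lemma~\ref{lem:count}, the set
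\[
S_n=\{z\in X_n:\|z\|=1,\ \|R_nz\|\le1/2\}
\]
contains an element with finite $N$, for almost all $n$.

Choose $z_n\in S_n$ with $N(z_n)$ least. Put $z=(z_n)$ and $J=I_{9/10}(z)$. Then
$J\ne\{0\}$, and $J\subseteq\ker R$ because $\|Rz\|\le1/2$. Each $b\in J$ of norm
one is thus represented by elements $b_n\in S_n$, for which $N(b_n)\ge N(z_n)$. By
Lemma~\ref{lem:count}, $Q(b)\X$ is dense in $J$.

An element orthogonal to $b$ is orthogonal to $Q(b)\X$. Hence $J$ contains no pair
of nonzero orthogonal elements. By functional calculus every element of $J$ is a
multiple of a tripotent. Take a nonzero tripotent $f\in J$. The $JB^*$-algebra
$\X_2(f)$ is contained in $J$, so each of its self-adjoint elements has a one
point spectrum. Thus $f$ is a minimal tripotent in $\ker R$, contrary to
Proposition~\ref{prop:global}(b). So $R$ is injective, and hence isometric.
\end{proof}

\begin{lemma}\label{lem:surj}
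The map $R_n$ is surjective for almost all $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:inj} we may suppose that the $R_n$ are uniformly bounded below.
Then $Y_n=R_n(X_n)$ is weak*-closed, and $\Y=(Y_n)_\U=R(\X)$ is a subtriple of
$\E$. Put
\[
d_n(k)=\sup\{\dist(v,Y_n):v\in E_n\text{ is a tripotent of rank at most }k\}.
\]
Then $d_n(k+l)\le d_n(k)+d_n(l)$, and $d_n(1)\to0$ by
Proposition~\ref{prop:global}(c). An element of the unit ball of rank at most $k$
is a convex combination of tripotents of rank at most $k$. Therefore
\begin{equation}\label{eq:rank}
\dist(z,Y_n)\le d_n(k)\|z\|\quad\text{if $z$ has rank at most $k$.}
\end{equation}

Fix a small $\eta>0$. All constants implied by $O(\cdot)$ below are absolute.
Suppose first that $d_n(k)\le\eta$ for every $k$. The elements of finite rank in
the unit ball are weak*-dense in it, and the distance to $Y_n$ is weak* lower
semicontinuous. So $\dist(z,Y_n)\le\eta\|z\|$ on $E_n$, and $Y_n=E_n$ by Riesz's
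lemma.

If the lemma is false, there is thus for almost all $n$ a least $k_n$ with
$d_n(k_n)>\eta$. By subadditivity $d_n(k_n)\to\eta$. We obtain tripotents $v_n$ of
rank at most $k_n$ such that $v=(v_n)$ satisfies $\dist(v,\Y)=\eta$.

For a tripotent $u$ write $\Pi_u=I-P_0(u)$, a projection of norm at most $2$.
Every element of $\Pi_{v_n}E_n$ has rank at most $3k_n$. To see this, consider one
factor at a time, and let $r$ be the rank of the component of $v_n$. If $r=0$, the
component of $\Pi_{v_n}$ vanishes. In a matrix factor, an element annihilated by
$P_0(v_n)$ has operator rank at most twice that of the component of $v_n$, and so
has rank at most $2r$. The other factors have rank at most three. Consequently
\eqref{eq:rank} gives
\begin{equation}\label{eq:tangent}
\dist(z,\Y)\le3\eta\|z\|\qquad(z\in\Pi_v\E).
\end{equation}

Apply \eqref{eq:trip} to an element of $\Y$ within $2\eta$ of $v$. We get a
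tripotent $w\in\Y$ with $\|v-w\|=O(\eta)$, whence $\|\Pi_v-\Pi_w\|=O(\eta)$. By
\eqref{eq:tangent}, each unit vector of $\Pi_w\E$ is within $O(\eta)$ of $\Y$.
Since $\Pi_w\Y\subseteq\Y$, it is within $O(\eta)$ of the closed subspace
$\Y\cap\Pi_w\E$. For small $\eta$, Riesz's lemma now gives $\Pi_w\E\subseteq\Y$.

Finally, with $h=v-w$,
\[
v=\tp vvv=w+2\tp wwh+\tp whw+O(\eta^2).
\]
The first three terms on the right lie in $\Pi_w\E$. Hence
$\eta=\dist(v,\Y)=O(\eta^2)$, which is impossible if $\eta$ was chosen small
enough.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(X_n)$ be admissible and discrete. For almost all $n$ there are an
$\ell_\infty$-sum $E_n$ of Cartan factors and a weak*-continuous linear bijection
$R_n\colon X_n\to E_n$ such that
\begin{enumerate}[(a)]
\item the $R_n$ induce an isometric triple isomorphism of $\X$ onto $(E_n)_\U$, so
that $\lim\|R_n\|\|R_n^{-1}\|\le1$;
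\item the spin summands of $E_n$ are finite dimensional;
\item all summands of $E_n$ are classical if $\X$ is a $JC^*$-triple.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Proposition~\ref{prop:global} and Lemmas~\ref{lem:inj} and
\ref{lem:surj}.

Suppose that almost every $E_n$ has an infinite dimensional spin summand $V_n$.
Choose $u_n=\bar u_n\in V_n$ with $\ip{u_n}{u_n}=1$. The functionals
$\ip\cdot{u_n}$ on these summands, composed with $R_n$, define an element
$\varphi\in\X_*$ of norm one. Let $y$ be supplied by discreteness. The Hilbert norm
of a spin factor is dominated by its triple norm, so the component of $Ry$ in
$(V_n)_\U$ must be $(u_n)$. Thus $Q(y)$ is isometric on $(R_n^{-1}V_n)_\U$. This
forces $N(y_n)=\infty$ for almost all $n$, a contradiction which proves (b).

If almost every $E_n$ has an exceptional summand, then $\X$ contains an exceptional
Cartan factor and is not a $JC^*$-triple. This proves (c).
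\end{proof}

\begin{definition}
A \emph{$\delta$-$JB^*$-triple} is a Banach space with a product, symmetric and
bilinear in the outer variables and conjugate linear in the middle one, such that
for $a,b,x,y$ in the unit ball
\begin{enumerate}[(a)]
\item $\|\tp abx\|\le2$ and $\bigl|\|\tp xxx\|-\|x\|^3\bigr|\le\delta$;
\item the two sides of \eqref{eq:jordan} differ by at most $\delta$ in norm;
\item $\|\exp(-\lambda D(x,x))\|\le1+\delta$ whenever $|\lambda|\le1$ and
$\operatorname{Re}\lambda\ge0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:cartan}
For each $\eps>0$ there is $\delta>0$ with the following property. Every finite
dimensional $\delta$-$JB^*$-triple $X$ admits a linear bijection $R$ onto an
$\ell_\infty$-sum of Cartan factors such that $\|R\|,\|R^{-1}\|\le1+\eps$ and
\[
\|R\tp xyz-\tp{Rx}{Ry}{Rz}\|\le\eps\|x\|\|y\|\|z\|\qquad(x,y,z\in X).
\]
\end{theorem}

\begin{proof}
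Otherwise, for some $\eps$, there are counterexamples $X_n$ with $\delta=1/n$. In
their ultraproduct, condition (c) shows that each $D(x,x)$ is hermitian with
nonnegative spectrum, and conditions (a) and (b) give the other axioms. So $(X_n)$
is admissible and discrete, and Theorem~\ref{thm:main} gives a contradiction.
\end{proof}

We turn to projections. Let $P_n$ be projections on $JB^*$-triples $A_n$ with
$\|P_n\|\to1$. Give $X_n=P_nA_n$ the product $P_n\tp abc$. Then $\X$ is the range
of a contractive projection on $(A_n)_\U$. So $\X$ is a $JB^*$-triple, and is a
$JC^*$-triple if the $A_n$ are. In particular $(X_n)$ is admissible if the $X_n$
are finite dimensional, or if the $P_n$ are weak*-continuous projections on von
Neumann algebras.

\begin{lemma}\label{lem:BH}
If $P_n$ is a weak*-continuous projection on $\B(H_n)$ for each $n$, and
$\|P_n\|\to1$, then the sequence of ranges $X_n$ is discrete.
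\end{lemma}

\begin{proof}
Let $\varphi=(\varphi_n)\in\X_*$ have norm one. The functionals $\varphi_nP_n$ are
normal, so there are finite rank operators $k_n$ of norm one with
$\varphi_n(P_nk_n)\to1$. Then $x=(P_nk_n)$ satisfies $\|x\|=\varphi(x)=1$. Let
$p_n$ and $q_n$ be the range and support projections of $k_n$, and put
\[
Z_n=\{z\in X_n:p_nzq_n=0\},
\]
a subspace of finite codimension.

Put $t=1/20$. If $z\in Z_n$, $\|z\|\le1$ and $|\lambda|=t$, then block
decomposition with respect to $p_n$ and $q_n$ gives
\[
\|k_n+\lambda z\|\le\left\|\begin{pmatrix}1&t\\t&t\end{pmatrix}\right\|\le1+2t^2.
\]
Applying $P_n$, we get $\|x+\lambda z\|\le1+2t^2$ for all $z$ in the unit ball of
$(Z_n)_\U$.

Let $s=1-t^2$ and $u=u_s(x)$. Every state $\omega$ of the $JB^*$-algebra
$\X^{**}_2(u)$ satisfies $\omega(P_2(u)x)\ge1-t^2$. Varying the argument of
$\lambda$, we find that $|\omega(P_2(u)z)|\le3t$. Taking real and imaginary parts
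in the algebra gives $\|P_2(u)z\|\le6t$.

Choose a continuous $g\colon[0,1]\to[0,1]$ which vanishes on $[0,s]$ and has
$g(1)=1$. Put $y=g(x)$. Then $\|y\|=\varphi(y)=1$ by \eqref{eq:support}. Since
$y\in\X^{**}_2(u)$,
\[
\|Q(y)z\|=\|Q(y)P_2(u)z\|\le\tfrac3{10}\|z\|\qquad(z\in(Z_n)_\U).
\]
For almost all $n$, therefore, a subspace on which $Q(y_n)$ is bounded below by
$1/2$ meets $Z_n$ trivially. So $N(y_n)$ is at most the codimension of $Z_n$.
\end{proof}

\begin{theorem}\label{thm:proj}
For each $\eps>0$ there is $\delta>0$ such that the following hold for every
$(1+\delta)$-complemented subspace $Y$ of a Banach space $A$.
\begin{enumerate}[(a)]
\item If $A$ is a $JB^*$-triple and $\dim Y<\infty$, then $Y$ is
$(1+\eps)$-isomorphic to a $JB^*$-triple. The latter may be taken to be a
$JC^*$-triple if $A$ is a $JC^*$-triple, and in particular if $A$ is a
$C^*$-algebra.
\item If $A$ is the predual of a von Neumann algebra and $\dim Y<\infty$, then $Y$
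is $(1+\eps)$-isomorphic to the dual of a $JC^*$-triple.
\item If $A=S_1(H)$, then $Y$ is $(1+\eps)$-isomorphic to an $\ell_1$-sum of
preduals of classical Cartan factors.
\item If $A=\K(\ell_2)$, then $Y$ is $(1+\eps)$-isomorphic to a $c_0$-sum of spaces
$K_C$, where the $C$ are classical Cartan factors.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case, suppose that $Y_n$ are counterexamples for a fixed $\eps$, and are
the ranges of projections $P_n$ with $\|P_n\|\to1$.

For (a), apply Theorem~\ref{thm:main} to $X_n=Y_n$. For (b) and (c), apply it to
the ranges $X_n$ of the adjoints $P_n^*$, using Lemma~\ref{lem:BH} in case (c). The
predual of $X_n$ is $\|P_n\|$-isomorphic to $Y_n$. As $R_n$ is weak*-continuous, we
may pass to preduals and obtain a contradiction.

For (d), let $X_n=Y_n^{**}$ be the range of $P_n^{**}$ on $\B(\ell_2)$.
Lemma~\ref{lem:BH} and Theorem~\ref{thm:main} provide $R_n\colon X_n\to E_n$. Let
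$q_n\colon E_n\to E_n/K_{E_n}$ be the quotient map. We claim that
$\|q_nR_n|_{Y_n}\|\to0$.

If not, there are $s>0$ and unit vectors $y_n\in Y_n$ such that $b_n=R_ny_n$ has
distance greater than $s$ from $K_{E_n}$, for almost all $n$. The spectral
tripotent of $b_n$ for $(s,\infty)$ then has infinite dimensional Peirce $2$-space,
on which $Q(b_n)$ is bounded below by $s^2$. On the other hand
\[
\|Q(b_n)-R_nQ(y_n)R_n^{-1}\|\to0,
\]
and $Q(y_n)$ is compact because $z\mapsto y_nz^*y_n$ is a compact map on
$\B(\ell_2)$. This contradiction proves the claim.

We use the Ando--Choi--Effros theorem \cite[Theorem II.2.1]{HWW}: an operator $T$
from a separable space with the $\lambda$-bounded approximation property into the
quotient of a Banach space by an $M$-ideal has a linear lifting of norm at most
$\lambda\|T\|$. It applies to $Y_n$ with $\lambda=\|P_n\|$. We obtain
$L_n\colon Y_n\to E_n$ with $\|L_n\|\to0$ such that $T_n=R_n|_{Y_n}-L_n$ maps $Y_n$
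into $K_{E_n}$. The $T_n$ are asymptotically isometric.

Suppose that $\psi_n\in K_{E_n}^*=E_{n*}$ has norm one and vanishes on $T_nY_n$.
The functional $\psi_nR_n$ is weak*-continuous on $Y_n^{**}$, so its norm is that
of its restriction $\psi_nL_n$ to $Y_n$. Hence $\|R_n^{-1}\|^{-1}\le\|L_n\|$, which
fails for almost all $n$. So $T_n$ maps onto $K_{E_n}$ for almost all $n$, and we
have a contradiction.
\end{proof}

Each classical factor is the range of a normal contractive projection on some
$\B(H)$ which preserves the compact operators. For the matrix factors one uses a
corner or $(\id\pm t)/2$, where $t$ is a transposition. For finite dimensional spin
factors see \cite{ES}. Forming block diagonal sums, we deduce the following.

\begin{corollary}
For each $\eps>0$ there is $\delta>0$ such that every $(1+\delta)$-complemented
subspace of $\K(\ell_2)$, or of $S_1(\ell_2)$, is $(1+\eps)$-isomorphic to a
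contractively complemented subspace of the same space.
\end{corollary}

\begin{corollary}\label{cor:factor}
For each $\eps>0$ there is $\delta>0$ with the following property. Let $T$ be a
linear contraction on a finite dimensional $C^*$-algebra $A$ with
$\|T^2-T\|\le\delta$. Then there are a $JC^*$-triple $E$ and linear maps
$U\colon A\to E$ and $V\colon E\to A$, of norm at most $1+\eps$, such that
$UV=\id_E$ and $\|VU-T\|\le\eps$.
\end{corollary}

\begin{proof}
The holomorphic functional calculus gives a projection $P$ with
$\|P-T\|=O(\delta)$. Take an isomorphism $R$ of its range onto $E$ from
Theorem~\ref{thm:proj}(a), suitably normalised, and put $U=RP$ and $V=R^{-1}$.
\end{proof}

\begin{remarks}
It is essential in Theorem~\ref{thm:main} that the product of $\X$ be induced by
products on the $X_n$. Let $X_n=\ell_{p_n}^{d_n}$, where $p_n\downarrow2$ and
$d_n^{1/2-1/p_n}\to\infty$. The ultraproduct is a Hilbert space, and hence a
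$JC^*$-triple. A finite dimensional $JB^*$-triple is either a Hilbert space or
contains $\ell_\infty^2$ isometrically. So the $X_n$ stay away from all
$JB^*$-triples.

Theorem~\ref{thm:proj} concerns the range as a Banach space. We do not assert that
the projection is close to a contractive projection, and we make no claim about
infinite dimensional ranges in arbitrary $C^*$-algebras.
\end{remarks}

\section{Operator spaces}\label{sec:os}

A $JC^*$-triple may have many natural operator space structures \cite{BFT,BT}, and
a perturbation of small norm can have large completely bounded norm. We show here
that, for almost completely contractive projections, the maps $R_n$ can be chosen
to control all matrix levels.

Let $P_n$ be projections with $\|P_n\|_{cb}\to1$. Suppose either that each is a
finite rank projection on a $C^*$-algebra, or that each is a weak*-continuous
projection on some $\B(H)$. By \S\ref{sec:stability} their ranges $X_n$ form a
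discrete admissible sequence. Put $[x,y,z]=P_n(xy^*z)$, and extend this product to
matrices in the usual way.

Youngson's theorem \cite{Yo} states that the range of a completely contractive
projection $P$ on a $C^*$-algebra, with the product $P(xy^*z)$, is isometrically
ternary isomorphic to a TRO. It follows that
\[
\T=(M_{m_n}(X_n))_\U
\]
is a TRO for every sequence $(m_n)$ of positive integers. We write its product as
$xy^*z$. When $m_n=1$ we have $\T=\X$.

\begin{lemma}\label{lem:cblocal}
In Proposition~\ref{prop:local} we may take $C_n=\B(\bar K_n,H_n)$ and arrange
that, for every $(m_n)$, the maps $\id_{m_n}\otimes\rho_n$ are uniformly bounded
and induce a TRO homomorphism on $\T$.
\end{lemma}

\begin{proof}
Write $e=(e_n)$. For every $(m_n)$, the element $f=(1\otimes e_n)$ is a partial
isometry of $\T$. Since $(m_n)$ is arbitrary, the maps $x\mapsto[x,e_n,e_n]$ and
$x\mapsto[e_n,e_n,x]$ on $X_n$, and their composite, are asymptotically idempotent
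in the completely bounded norm. Correct them to idempotents in that norm, and let
$H_n$, $K_n$ and $L_n$ be the respective ranges. Then
\[
\T f^*f=(M_{m_n}(H_n))_\U,\qquad ff^*\T=(M_{m_n}(K_n))_\U .
\]
Also $\dim L_n=1$ for almost all $n$, because $e$ is minimal. So $ff^*\T f^*f$
consists of the elements $(\beta_n\otimes e_n)$ with $(\beta_n)$ in the
$C^*$-algebra $B=(M_{m_n})_\U$. Choose $(\varphi_n)\in\X_*$ of norm one with
$\varphi_n(e_n)\to1$. The map $\Phi=(\id_{m_n}\otimes\varphi_n)$ restricts to a TRO
isomorphism of $ff^*\T f^*f$ onto $B$, and $\Phi(f)=1$.

By Lemma~\ref{lem:internal}(b), the hermitian parts of the forms
\[
(a',a)\mapsto\varphi_n[e_n,a,a'],\qquad(b,b')\mapsto\varphi_n[b,b',e_n]
\]
make $H_n$ and $K_n$ Hilbert spaces for almost all $n$. Regard a vector $a\in H_n$
as an operator $\hat a\colon\IC\to H_n$, and a vector $b\in K_n$ as an operator
$\tilde b\colon\bar K_n\to\IC$. Extend this notation entrywise to matrices. Matrix
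multiplication gives
\begin{equation}\label{eq:gram}
\hat a^*\hat a'=\Phi(fa^*a'),\qquad\tilde b\,\tilde b'^*=\Phi(bb'^*f)
\end{equation}
for $a,a'\in\T f^*f$ and $b,b'\in ff^*\T$. Taking hermitian parts does not affect
these identities, since the right hand sides already have the required symmetry.
In particular $a\mapsto\hat a$ and $b\mapsto\tilde b$ are isometries onto the full
ultraproducts of the corresponding spaces of operators.

Define weak*-continuous maps $\rho_n\colon X_n\to\B(\bar K_n,H_n)$ by
\[
\tilde b\,\rho_n(x)^*\hat a=\varphi_n[b,x,a]\qquad(a\in H_n,\ b\in K_n).
\]
The same identity holds for matrices. It shows that
$\lim\|\id_{m_n}\otimes\rho_n\|\le1$, and that the induced map $\rho$ on $\T$
satisfies
\begin{equation}\label{eq:cbcoeff}
\tilde b\,\rho(x)^*\hat a=\Phi(bx^*a),\qquad
\hat a^*\rho(x)\tilde b^*=\Phi(fa^*xb^*f).
\end{equation}
Let $x,y,z\in\T$, and put $b_1=fa^*x$ and $a_1=zb^*f$. Comparison of \eqref{eq:gram}
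with \eqref{eq:cbcoeff} gives $\tilde b_1=\hat a^*\rho(x)$ and
$\hat a_1=\rho(z)\tilde b^*$. Therefore
\[
\hat a^*\rho(xy^*z)\tilde b^*=\Phi(b_1y^*a_1)
=\hat a^*\rho(x)\rho(y)^*\rho(z)\tilde b^* .
\]
As $a$ and $b$ are arbitrary, $\rho$ is a TRO homomorphism. Similarly,
\[
\hat a'^*\rho(af^*b)\tilde b'^*=\Phi(fa'^*a)\Phi(bb'^*f)
=\hat a'^*\hat a\,\tilde b\,\tilde b'^*,
\]
so that $\rho(af^*b)=\hat a\tilde b$. Take $m_n=1$. Every sequence of minimal
tripotents of the $C_n$ has the form $\hat a\tilde b$, and $ae^*b\in K(e)$ because
the triple ideals of a TRO are TRO ideals \cite[Proposition 5.8]{Ha}. This gives
Proposition~\ref{prop:local}(b).
\end{proof}

\begin{theorem}\label{thm:cb}
For each $\eps>0$ there is $\delta>0$ with the following property. Let $X$ be the
range of a projection $P$ with $\|P\|_{cb}\le1+\delta$, where either
\begin{enumerate}[(a)]
\item $P$ is a finite rank projection on a $C^*$-algebra, or
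\item $P$ is a weak*-continuous projection on $\B(H)$.
\end{enumerate}
Then there is a weak*-continuous linear bijection $R$ of $X$ onto a TRO of the form
$\bigoplus_\alpha\B(K_\alpha,H_\alpha)$ such that
$\|R\|_{cb}\|R^{-1}\|_{cb}\le1+\eps$.
\end{theorem}

\begin{proof}
Suppose that $X_n$ are counterexamples with $\|P_n\|_{cb}\to1$. Repeat the proof of
Proposition~\ref{prop:global}, allowing only maps $\tau$ into TROs $\B(K,H)$ with
$\|\tau\|_{cb}\le2$. Replace \eqref{eq:defect} by the supremum, over all $m$ and all
$x,y,z$ in the unit ball of $M_m(X_n)$, of
\[
\|\tau_m[x,y,z]-\tau_m(x)\tau_m(y)^*\tau_m(z)\|,\qquad\tau_m=\id_m\otimes\tau.
\]
Then \eqref{eq:uniform} holds by Lemma~\ref{lem:cblocal}, and the rest of that
proof is unchanged. The resulting maps $R_n$ have all the properties in
Proposition~\ref{prop:global}. In addition, $(\id_{m_n}\otimes R_n)$ is a TRO
homomorphism for every $(m_n)$, so that $\lim\|R_n\|_{cb}\le1$. By
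Lemmas~\ref{lem:inj} and \ref{lem:surj}, almost every $R_n$ is bijective, and
$\lim\|R_n^{-1}\|\le1$.

Suppose that $\|R_n^{-1}\|_{cb}>r>1$ for almost all $n$. Let $m_n$ be least such
that $\|\id_{m_n}\otimes R_n^{-1}\|>r$. Then $m_n\ge2$ for almost all $n$. Divide a
matrix of order $m_n$ into four blocks of order less than $m_n$. By minimality,
\[
\|\id_{m_n}\otimes R_n^{-1}\|\le4r .
\]
So the TRO homomorphism $(\id_{m_n}\otimes R_n)$ is injective, and therefore
isometric. This gives $\lim\|\id_{m_n}\otimes R_n^{-1}\|\le1$, which is absurd.
Hence $\lim\|R_n\|_{cb}\|R_n^{-1}\|_{cb}\le1$, and almost none of the $X_n$ is a
counterexample.
\end{proof}

An operator space is \emph{$\lambda$-injective} if every completely contractive map
into it extends to any containing operator space with completely bounded norm at
most $\lambda$. Such a space is the range of a projection on $\B(H)$ with
completely bounded norm at most $\lambda$. Applying part (a) to this projection,
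and passing to preduals in part (b), we obtain stable forms of Smith's theorem
\cite{Sm} and of the trace class case of the theorem of Ng and Ozawa \cite{NO}.

\begin{corollary}
For each $\eps>0$ there is $\delta>0$ such that
\begin{enumerate}[(a)]
\item every finite dimensional $(1+\delta)$-injective operator space is completely
$(1+\eps)$-isomorphic to an $\ell_\infty$-sum of rectangular matrix spaces;
\item the range of every projection $P$ on $S_1(H)$ with $\|P\|_{cb}\le1+\delta$ is
completely $(1+\eps)$-isomorphic to an $\ell_1$-sum of spaces
$S_1(H_\alpha,K_\alpha)$.
\end{enumerate}
\end{corollary}

\end{document}
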